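\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title{Secure Degrees of Freedom of One-hop Networks\\ at Every Channel Gain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Gaussian wiretap channel with $M$ helpers and the $K$-user Gaussian multiple access wiretap channel. Xie and Ulukus showed that their secure degrees of freedom (d.o.f.) are $\frac{M}{M+1}$ and $\frac{K(K-1)}{K(K-1)+1}$ for almost all channel gains. We give bounds on the secrecy capacity that hold for all nonzero gains and all powers $P\ge1$. They identify the exceptional gains exactly: the generic value is attained if and only if an explicit list of gain ratios is linearly independent over the rationals. If the smallest integer relation among these ratios has height $q$, the loss in secure d.o.f.\ is of order $1/\log q$. The one exception is the channel with a single helper, where the loss is $q^{-\Theta(1)}$. We also determine the secrecy capacity to within a constant number of bits for almost all gains, at all powers simultaneously. With two or more helpers, and for the multiple access channel, this constant gap holds if and only if the ratios satisfy a Diophantine condition. Our converse combines independent copies of a code with entropy inequalities for sums of dilates. Our achievable schemes superpose aligned layers with random gains.
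\end{abstract}

\section{Introduction}

In the wiretap channel \cite{wyner,ck}, a message must reach one receiver and stay hidden from another. With Gaussian noise and a single transmitter, the secrecy capacity remains bounded as the power $P$ grows. Additional transmitters can change this by cooperative jamming \cite{ty}. Xie and Ulukus \cite{xu} combined cooperative jamming with real interference alignment \cite{real} and proved a matching converse. For almost all channel gains, they obtained the secure d.o.f.\ $\frac{M}{M+1}$ with $M$ helpers and $\frac{K(K-1)}{K(K-1)+1}$ for the $K$-user multiple access wiretap channel. They later found the whole secure d.o.f.\ region of the latter channel \cite{region}. These theorems leave two questions open. They do not describe the exceptional gains, and they determine the capacity only up to $o(\log P)$.

There are partial answers to both questions. For one helper, He and Yener \cite{hy} achieved $\frac12$ when the cross ratio of the gains is an algebraic irrational, and a positive secure d.o.f.\ for every non-degraded channel. When the cross ratio or its inverse is an integer $q$, their scheme loses $O(1/\log q)$. Positive secure d.o.f.\ at exceptional gains are also obtained in \cite{bmk}. At finite power, achievable rates are given in \cite{bsp}, and Fritschek and Wunder \cite{fw} obtain a constant gap in certain regimes where the received powers grow at different rates. Without secrecy, the constant-gap results based on real alignment \cite{nm,oen} exclude an outage set of gains at each power. For the $K$-user interference channel, a loss of d.o.f.\ at rational gains was proved in \cite{eo}, and the dependence on the gains was studied through entropies of sums in \cite{wsv,sb,gul}. To our knowledge, neither the exceptional set nor a constant gap for almost all fixed gains was known for the channels considered here.

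We treat both channels as one model, with $K$ transmitters of which $J$ have messages. The generic secure d.o.f.\ is $\frac{d-1}{d}$, where $d=J(K-1)+1$. We bound the distance of the capacity from $\frac{d-1}{d}\cdot\frac12\log P$, from above and below, in terms of approximate integer relations among $d$ ratios of gains (Theorems~\ref{th:main} and~\ref{th:one}). It follows that $\frac{d-1}{d}$ is attained exactly when these ratios are rationally independent. For example, one helper gives $\frac12$ exactly when the cross ratio is irrational. The two-user multiple access channel gives $\frac23$ exactly when the cross ratio is neither rational nor a quadratic irrational. It also follows that, for almost all gains, the capacity equals $\frac{d-1}{d}\cdot\frac12\log P+O(1)$.

Our converse begins with a new form of the secrecy penalty of \cite{xu}. It shows that in a nearly optimal code with $d\ge3$, the entropy of the received signal, given the messages, hardly grows when an independent copy is added. An integer relation then forces a loss, by an inequality for sums of dilates that goes back to Bukh \cite{bukh} and has entropy versions in \cite{wsv,ggmt}. A logarithmic dependence on the height also appears in Tao's work on sum-difference exponents \cite{tao25}. With one helper this argument is unavailable. We replace it by a pigeonhole argument over repeated sums, of the kind used for the asymmetric Balog--Szemer\'edi--Gowers theorem \cite{tv}.

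Our first achievable scheme keeps the alignment pattern of \cite{xu} but uses it in several layers with random gains. We analyze it by the energy method for projections \cite{kaufman}, without a minimum distance bound for the superposition. Each layer leaks a constant number of bits. Our second scheme, for one helper, makes this leakage small by hiding the carry of each addition. Randomizing over a coarse lattice for secrecy was used earlier in \cite{vkt}.

\section{System Model and Definitions}

\subsection{Wiretap Channel with Helpers and Multiple Users}

There are $K\ge2$ transmitters, and the receiver and the eavesdropper observe
\[
Y_1=\sum_{j=1}^K h_jX_j+N_1,\qquad Y_2=\sum_{j=1}^K g_jX_j+N_2 .
\]
The gains are fixed nonzero real numbers known to all terminals. The noises are independent standard Gaussians, and each input has average power at most $P\ge1$. Transmitters $1,\dots,J$ have independent uniform messages $W_1,\dots,W_J$, and the others are helpers. Each transmitter may use private randomness, and there is no shared randomness. The case $J=1$ is the wiretap channel with $M=K-1$ helpers, and $J=K$ is the multiple access wiretap channel.

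Let $W=(W_1,\dots,W_J)$. A sum rate $R$ is achievable if for every $\epsilon>0$ some code of length $n$ and sum rate $R$ has error probability at most $\epsilon$ and $I(W;Y_2^n)\le n\epsilon$. The supremum of the achievable sum rates is $C_s(P)$. Logarithms are in base 2, and we set
\[
L=\tfrac12\log P,\qquad d=J(K-1)+1,\qquad \Delta(P)=\frac{d-1}{d}L-C_s(P).
\]
We write $D_s$ for an arbitrary limit point of $C_s(P)/L$ as $P\to\infty$, so that every bound on $D_s$ applies to both the upper and the lower limit. Constants in $O(\cdot)$ may depend on $K$ and the gains, but not on $P$, $n$ or the code.

From now on we absorb $h_j$ into $X_j$. With $\mu_j=g_j/h_j$, the channel becomes
\[
Y_1=\sum_jX_j+N_1,\qquad Y_2=\sum_j\mu_jX_j+N_2,
\]
and $X_j$ has power at most $h_j^2P$.

\subsection{Integer Relations Among the Gains}

Let $\mathcal P=\{(i,j):1\le i\le J,\ 1\le j\le K,\ j\ne i\}$, a set of $d-1$ pairs. Let
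\[
\xi=\big(1,\ (\mu_j/\mu_i)_{(i,j)\in\mathcal P}\big)\in\R^d .
\]
The \emph{height} of $m\in\Z^d$ is $\|m\|=\max_r|m_r|$. Define
\[
q(P)=\min\big\{\|m\|:\ m\in\Z^d\setminus\{0\},\ |m\cdot\xi|\le P^{-1/2}\big\},\qquad
\phi(P)=\frac{\frac12\log P}{\log(2q(P))}.
\]
The minimum exists by Dirichlet's theorem. If the entries of $\xi$ are rationally independent, then $q(P)\to\infty$. Otherwise $q(P)$ is eventually equal to the least height of a nonzero $m$ with $m\cdot\xi=0$.

\section{General Converse Results}

\subsection{Entropy of Sums}

In the converse proofs, all signals are random vectors in $\R^n$ with finite second moments. As in \cite{mxu}, we work with their integer parts. Define
\[
\sH(S)=\frac1nH(\fl S).
\]
An integer vector with second moment at most $nc$ has entropy at most $\frac n2\log(2\pi e(c+\frac1{12}))$. We use the following elementary facts without further comment. None of them requires independence.
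\begin{itemize}
\item If $\E\|S\|_2^2\le nc^2$ with $c\ge1$, then $\sH(S)\le\log c+O(1)$.
\item If $\E\|S-S'\|_2^2=O(n)$, then $H(\fl S\mid\fl{S'})=O(n)$. Thus $S$ may be replaced by $S'$ at a cost of $O(1)$.
\item We have $\sH(S+T)\le\sH(S)+\sH(T)+O(1)$. If $c\neq0$ depends only on the gains, then $\sH(cS)=\sH(S)+O(1)$.
\end{itemize}
Next, define
\[
\rho(S,T)=\sH(S+T)-\sH(T),
\]
where $S$ and $T$ are always taken to be \emph{independent} copies of the two arguments. The first lemma collects standard properties of this quantity; see \cite{tao10}.

\begin{lemma}\label{le:sum}
For independent integer vectors $S,T,Z$,
\begin{gather}
0\le\rho(S,T+Z)\le\rho(S,T)\le\rho(S+Z,T)\le\rho(S,T)+\rho(Z,T),\label{eq:mono}\\
\rho(S,T)\le\rho(S,Z)+\rho(Z,T).\label{eq:tri}
\end{gather}
For real vectors, each inequality holds up to $O(1)$.
\end{lemma}

\begin{proof}
For integer vectors, $n\rho(S,T)=I(S;S+T)$. Hence $\rho\ge0$, and data processing gives $\rho(S,T+Z)\le\rho(S,T)$. The other inequalities follow from these two and the identities
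\[
\rho(S+Z,T)=\rho(Z,S+T)+\rho(S,T)=\rho(S,Z+T)+\rho(Z,T).
\]
For real vectors, replace each of $S,T,Z$ by its integer part.
\end{proof}

A vector may come with discrete side information, which for us is a collection of messages. An independent copy of the vector then includes an independent copy of its side information. We write $\sH_W$ and $\rho_W$ for the quantities conditioned on the side information of all the vectors involved. Lemma~\ref{le:sum} holds for $\rho_W$, by conditioning and averaging.

The second lemma bounds the cost of a dilation. Its proof follows \cite{ggmt}.

\begin{lemma}\label{le:dil}
Let $G$ be an integer vector with side information, and let $\sigma=\rho_W(G,G)$. For every integer $m\ne0$,
\[
\rho_W(G,mG)=\rho_W(mG,G)\le7\sigma\log(2|m|).
\]
\end{lemma}

\begin{proof}
The equality holds because $\sH_W(mG)=\sH_W(G)$. Put $\psi(m)=\rho_W(mG,G)$. By \eqref{eq:tri}, $\psi(mm')\le\psi(m)+\psi(m')$.

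If $C$ is independent of the pair $(A,B)$, then
\begin{equation}\label{eq:ruzsa}
H(A-B)+H(C)\le H(A-B,A-C)\le H(A-C)+H(B-C).
\end{equation}
We apply this conditionally on the side information of independent copies $G,G',G''$. The choice $(A,B,C)=(G,G',-G'')$ gives $\psi(-1)\le2\sigma$. The choice $(G+G',-mG',G'')$, together with \eqref{eq:mono}, gives
\[
\psi(m+1)\le\psi(m)+\psi(1)+\psi(-1)\le\psi(m)+3\sigma .
\]
Thus $\psi(2)\le4\sigma$, and both $\psi(2m)$ and $\psi(2m+1)$ are at most $\psi(m)+7\sigma$. By induction, $\psi(m)\le\sigma+7\sigma\log m$ for $m\ge1$. Finally, $\psi(-m)\le\psi(m)+2\sigma$.
\end{proof}

\subsection{Secrecy Penalty}

Fix an achievable sum rate $R$ and a code for it with $\epsilon\le1/(1+R)$. Put
\[
S=\sum_jX_j,\qquad E=\sum_j\mu_jX_j,\qquad a=\sH_W(S),\qquad a_j=\sH_W(X_j),\qquad \delta=\frac{d-1}{d}L-R.
\]
The side information of each signal is the set of messages on which it depends. By Lemma~\ref{le:sum}, $a_j\le a+O(1)$.

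Since $I(W;Y_1\mid\fl S)\le h(Y_1-\fl S)-h(N_1)=O(n)$, Fano's inequality gives
\begin{equation}\label{eq:rel}
R\le\frac1nI(W;\fl S)+O(1)=\sH(S)-a+O(1).
\end{equation}
Since $H(\fl{E/\mu_i}\mid Y_2)=O(n)$, secrecy gives
\begin{equation}\label{eq:sec}
I(W;\fl{E/\mu_i})=O(n)\qquad\text{for every }i.
\end{equation}

The next lemma says that every code obeys the entropy bound suggested by alignment along the directions $\xi_1,\dots,\xi_d$.

\begin{lemma}\label{le:pen}
Let $S_1,\dots,S_d$ be independent copies of $S$. Then
\begin{align}
R+a&\le\sH_W\Big(\sum_{r=1}^d\xi_rS_r\Big)+O(1),\label{eq:pen}\\
a&\le\frac Ld+\delta+O(1),\label{eq:a}\\
\sum_{(i,j)\in\mathcal P}(a-a_j)&\le d\delta+O(1).\label{eq:gap}
\end{align}
In particular, $\delta\ge-O(1)$.
\end{lemma}

\begin{proof}
Take independent copies of the whole system, indexed by superscripts $0,1,\dots,J$, and form
\[
F=\sum_{i\le J}\frac{E^{(i)}}{\mu_i}+\sum_{j>J}X_j^{(0)}=S^*+T,
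\]
where
\[
S^*=\sum_{i\le J}X_i^{(i)}+\sum_{j>J}X_j^{(0)},\qquad T=\sum_{(i,j)\in\mathcal P}\frac{\mu_j}{\mu_i}X_j^{(i)} .
\]
The transmitters are independent. Therefore $S^*$, with its messages, is a copy of $S$, and it is independent of $T$. Hence $\sH(S)\le\sH(F)+O(1)$.

The $K$ summands in the definition of $F$ are independent, jointly with their messages. By \eqref{eq:sec}, the integer part of each reveals $O(n)$ bits about the messages. Hence $\sH(F)\le\sH_W(F)+O(1)$. With \eqref{eq:rel}, we obtain
\begin{equation}\label{eq:F}
R+a\le\sH_W(S^*+T)+O(1).
\end{equation}
Complete each $X_j^{(i)}$ in $T$ to a copy of $S$ by adding fresh copies of the other inputs. This cannot decrease the entropy by more than $O(1)$, which proves \eqref{eq:pen}.

Inequality \eqref{eq:a} follows from \eqref{eq:rel} and $\sH(S)\le L+O(1)$. Subadditivity in \eqref{eq:F} gives $R\le\sum_{(i,j)\in\mathcal P}a_j+O(1)$. So the left side of \eqref{eq:gap} is at most $(d-1)a-R+O(1)$, which is at most $d\delta+O(1)$ by \eqref{eq:a}.
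\end{proof}

The last assertion of the lemma recovers the converse of \cite{xu} for these channels.

\section{Wiretap Channel with $M\ge2$ Helpers and Multiple Access Wiretap Channel}

In this section we treat $d\ge3$, which covers every case except one user with one helper.

\begin{theorem}\label{th:main}
Let $d\ge3$. For all nonzero channel gains and all $P\ge1$,
\[
\frac{\phi(P)}{8d^3}-O(1)\ \le\ \Delta(P)\ \le\ 4d\log(24d)\,\phi\big(P^{1/(2d)}\big)+O(1).
\]
The upper bound also holds for $d=2$.
\end{theorem}

\subsection{Converse}

We first bound $\rho_W(S,S)$. Since $d\ge3$, the set $\mathcal P$ contains two pairs with different second entries $j\ne j'$. Let primes on signals denote an independent copy of the system. By \eqref{eq:mono}, up to $O(1)$ at each step,
\begin{align*}
\sH_W(S+S')&\le(a-a_j)+\sH_W(X_j+S')\\
&\le(a-a_j)+(a-a_{j'})+\sH_W(X_j+X'_{j'})\\
&\le(a-a_j)+(a-a_{j'})+a .
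\end{align*}
The first step uses $\rho_W(S-X_j,X_j+S')\le\rho_W(S-X_j,X_j)=a-a_j$, and the second is similar. The third holds because $X_j+X'_{j'}$ is a copy of the partial sum $X_j+X_{j'}$ of $S$. Every term in \eqref{eq:gap} is at least $-O(1)$. Therefore $G=\fl S$ satisfies
\begin{equation}\label{eq:sigma}
\sigma=\rho_W(G,G)\le d\delta+O(1).
\end{equation}

Now let $q=q(P)$. Choose $m$ of height $q$ such that $\eta=m\cdot\xi$ satisfies $|\eta|\le P^{-1/2}$, and choose $p$ with $m_p\ne0$. Let $G_1,\dots,G_d$ be independent copies of $G$. By \eqref{eq:mono}, replacing the term $\xi_pG_p$ in $\sum_r\xi_rG_r$ by $m_p\xi_pG_p$ lowers $\sH_W$ by at most $\rho_W(G,m_pG)+O(1)$. The new sum is
\[
m_p\xi_pG_p+\sum_{r\ne p}\xi_rG_r=\eta G_p+\sum_{r\ne p}\xi_r(G_r-m_rG_p).
\]
The power constraint gives $\sH_W(\eta G_p)=O(1)$. Lemma~\ref{le:dil} gives $\sH_W(G_r-m_rG_p)\le a+7\sigma\log(2q)$. Hence \eqref{eq:pen} yields
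\[
R+a\le(d-1)a+7d\sigma\log(2q)+O(1).
\]
Substituting $R=\frac{d-1}{d}L-\delta$, \eqref{eq:a} and \eqref{eq:sigma}, and using $\delta\ge-O(1)$, we find
\[
\frac Ld\le(d-1)\delta+7d^2\delta\log(2q)+O(\log 2q)\le8d^2\delta\log(2q)+O(\log2q).
\]
Thus $\delta\ge\phi(P)/(8d^3)-O(1)$ for every achievable $R$, which is the lower bound in Theorem~\ref{th:main}.

\subsection{Achievable Scheme}

Signals are now single-letter variables. The following lemma selects the gains of the layers.

\begin{lemma}\label{le:proj}
Let $T$ be a random vector with values in a finite set $\mathcal T\subset\R^B$, let $\alpha>0$, and let $N$ be an independent standard Gaussian. Put
\[
\Gamma=\max_{y\in\mathcal T}\ \sum_{y'\in\mathcal T\setminus\{y\}}\frac{2}{\alpha\|y-y'\|_\infty}.
\]
There is $t\in[0,1]^B$ such that $H(T\mid\alpha\,t\cdot T+N)\le\log(1+\Gamma)+O(1)$, with an absolute constant.
\end{lemma}

\begin{proof}
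Let $Z=\alpha\,t\cdot T$. Then
\[
H(T\mid Z+N)\le H(\fl Z\mid\fl{Z+N})+H(T\mid\fl Z)\le O(1)+\E\log\#\{y'\in\mathcal T:|\alpha\,t\cdot(y'-T)|<1\}.
\]
For $t$ uniform on $[0,1]^B$ and $e\ne0$, the probability that $|\alpha\,t\cdot e|<1$ is at most $2/(\alpha\|e\|_\infty)$. Average over $t$ and apply Jensen's inequality.
\end{proof}

To estimate $\Gamma$ we use two elementary bounds:
\begin{align}
\frac1{\|e\|_\infty}&\le\max(1,|e_1|)^{-1/2}\max(1,|e_2|)^{-1/2}\qquad\text{if }\|e\|_\infty>1,\label{eq:two}\\
\sum_{i=0}^{Q-1}\max(1,|x+i|)^{-1/2}&\le6\sqrt Q\qquad\text{for every real }x.\label{eq:prog}
\end{align}

Let $d\ge2$, $q_*=q(P^{1/(2d)})$, and $\phi_*=\phi(P^{1/(2d)})=L/(2d\log2q_*)$. If $q_*<2K^2$, then $\Delta\le L\le4d\log(2K)\phi_*$, and we are done because $K\le d$. Otherwise set
\[
B=\max\{2,\lceil4\phi_*\rceil\},\qquad Q=\fl{2^{L/(dB)}}.
\]
Then $Q\le\sqrt{2q_*}$, so $KQ\le q_*$. Also $Q^{dB}\le2^L$, $Q\le2^{L/(2d)}$, and $\log Q\ge L/(dB)-1$.

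Each layer uses the pattern of \cite{xu}. Take independent digits $U_j$ ($j\le K$) and $V_{ij}$ ($(i,j)\in\mathcal P$), uniform on $\{0,\dots,Q-1\}$, and put
\[
x_i=U_i+\sum_{j\ne i}\frac{\mu_j}{\mu_i}V_{ij}\quad(i\le J),\qquad x_j=U_j\quad(j>J).
\]
The receiver and the eavesdropper see, respectively,
\[
\sum_jU_j+\sum_{(i,j)\in\mathcal P}\frac{\mu_j}{\mu_i}V_{ij}\qquad\text{and}\qquad
\sum_j\mu_j\Big(U_j+\sum_{i\le J,\,i\ne j}V_{ij}\Big).
\]
We take $B$ independent layers and transmit
\[
X_j=\alpha\sum_{\nu=1}^Bt_\nu x_j^{(\nu)},\qquad\alpha=\frac{\gamma2^L}{BQ},\qquad\gamma=\frac{\min_j|h_j|}{\sum_r|\xi_r|}.
\]
This meets the power constraints for every $t\in[0,1]^B$. We have $Y_1=\alpha\,t\cdot T+N_1$, where each coordinate of $T$ lies in
\[
\mathcal A=\big\{m\cdot\xi:\ m\in\{0,\dots,KQ-1\}\times\{0,\dots,Q-1\}^{d-1}\big\}.
\]
Since $KQ\le q_*$, different vectors $m$ give values that differ by more than $2^{-L/(2d)}$. In particular, $T$ determines all the digits $V_{ij}$.

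We now bound $\Gamma$ for $\mathcal T=\mathcal A^B$. The set $\mathcal A$ is a union of $Q^{d-1}$ progressions of step $1$ and length $KQ$. So at most $(3Q^{d-1})^B$ points $y'$ satisfy $\|y-y'\|_\infty\le1$, and they contribute at most
\[
(3Q^{d-1})^B\cdot\frac{2BQ}{\gamma2^L}\cdot2^{L/(2d)}\le\frac{2B3^B}{\gamma}.
\]
By \eqref{eq:two} and \eqref{eq:prog}, the other points contribute at most
\[
\frac{2BQ}{\gamma2^L}\big(6\sqrt{KQ}\,Q^{d-1}\big)^2(KQ^d)^{B-2}\le\frac{72BK^{B-1}}{\gamma}.
\]
Let $V_i$ collect the message digits of user $i$ in all layers. By Lemma~\ref{le:proj}, we can fix $t$ such that, for every $i\le J$,
\begin{equation}\label{eq:main}
I(V_i;Y_1)\ge(K-1)B\log Q-B\log(6K)-O(1).
\end{equation}
Let $Z_i$ collect the sums $V_{ij}+U_j$, $j\ne i$, in all layers. Each sum takes $2Q-1$ values, so
\begin{equation}\label{eq:leak}
I(V_i;Z_i)\le(K-1)B\log\frac{2Q-1}{Q}\le(K-1)B .
\end{equation}

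The users employ independent random wiretap codes \cite{wyner,ck} with i.i.d.\ codewords over the alphabets of the $V_i$. All jamming digits are i.i.d.\ in time. Averaged over the codebooks, the other users act as memoryless noise. Hence user $i$ is decoded reliably if its message rate plus its randomization rate is below $I(V_i;Y_1)$.

For fixed codebooks, the pair $(Y_2^n,W_1,\dots,W_{i-1})$ is a function of $Z_i^n$ and of variables independent of $(W_i,Z_i^n)$. By the chain rule, $I(W;Y_2^n)\le\sum_iI(W_i;Z_i^n)$. The channel from $V_i$ to $Z_i$ is memoryless, so a randomization rate above $I(V_i;Z_i)$ makes the $i$th term $o(n)$ on average. Thus, for some choice of codebooks, all users simultaneously achieve the difference of the right sides of \eqref{eq:main} and \eqref{eq:leak}, whenever it is positive. Summing over $i$,
\[
C_s(P)\ge(d-1)\Big(\frac Ld-2B\Big)-JB\log(6K)-O(1)\ge\frac{d-1}{d}L-Bd\log(24d)-O(1).
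\]
Since $B\le2+4\phi_*$, this completes the proof of Theorem~\ref{th:main}.

\section{Wiretap Channel with One Helper}

In this section $K=2$ and $J=1$. Then $d=2$ and $\xi=(1,\lambda)$, where $\lambda=g_2h_1/(g_1h_2)$ is the cross ratio of the gains. The lower bound of Theorem~\ref{th:main} does not extend to this case, because the loss is polynomially small in the height.

\begin{theorem}\label{th:one}
For the wiretap channel with one helper, all nonzero channel gains and all $P\ge1$,
\[
\frac{L}{(2q(P))^{118}}-O(1)\ \le\ \Delta(P)\ \le\ \frac{3L}{q(P^{1/4})^{1/12}}+O(1).
\]
If $\lambda$ is a reduced fraction $u/v$ and $q=\max(|u|,|v|)$, then
\[
(2q)^{-118}\le\tfrac12-D_s\le2q^{-1/6}.
\]
\end{theorem}

We have not optimized the exponents. Any bounded range of $P$ is absorbed by the $O(1)$ terms, so we assume that $P$ is large in terms of the gains.

\subsection{Converse}

Let $q=q(P)$ and $k=\lceil112\log(2q)\rceil$. Choose $m$ of height $q$ such that $\eta=m_1+m_2\lambda$ satisfies $|\eta|\le P^{-1/2}$. Since $P$ is large, $m_1$ and $m_2$ are nonzero. We first show that if adding $A$ to $Z$ costs very little entropy, then adding $A/\lambda$ cannot cost much.

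\begin{lemma}\label{le:one}
Let $A$ and $Z$ be independent vectors with second moments $O(nP)$, possibly with side information. Then
\[
\rho_W(A/\lambda,Z)\le\frac L8+2^k\big(\rho_W(A,Z)+O(1)\big).
\]
\end{lemma}

\begin{proof}
We may assume that $A$ and $Z$ are integer vectors. Put $\varepsilon=\rho_W(A,Z)$, and let $G_i$ be a sum of $2^i$ independent copies of $A$. By \eqref{eq:mono}, $\rho_W(G_i,Z)\le2^i\varepsilon$. Hence
\[
\sum_{i=0}^{k-1}\rho_W(G_i,G_i)=\sH_W(G_k)-\sH_W(G_0)\le\sH_W(G_k+Z)\le L+2^k\varepsilon+O(1).
\]
So there is $i<k$ such that $G=G_i$ satisfies
\[
\sigma=\rho_W(G,G)\le\frac{L+2^k\varepsilon+O(1)}{k}.
\]
We have $m_1G/\lambda=-m_2G+(\eta/\lambda)G$, and $\sH_W((\eta/\lambda)G)=O(k)$ by the second moment bound. Lemmas~\ref{le:sum} and~\ref{le:dil} now give
\begin{align*}
\rho_W(A/\lambda,Z)&\le\rho_W(G/\lambda,m_1G/\lambda)+\rho_W(m_1G/\lambda,G)+\rho_W(G,Z)+O(1)\\
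&\le\rho_W(G,m_1G)+\rho_W(-m_2G,G)+2^{k-1}\varepsilon+O(k)\\
&\le14\sigma\log(2q)+2^{k-1}\varepsilon+O(k).
\end{align*}
The lemma follows from the choice of $k$.
\end{proof}

Write $X=X_1$ and $U=X_2$, so that $S=X+U$, $E/\mu_1=X+\lambda U$ and $a_2=\sH(U)$. By \eqref{eq:gap},
\begin{equation}\label{eq:c1}
\rho_W(X,U)=a-a_2\le2\delta+O(1).
\end{equation}
By \eqref{eq:rel} and \eqref{eq:sec}, as in \cite[Lemma 1]{xu},
\[
R\le\frac1nH\big(\fl{X+U}\,\big|\,\fl{X+\lambda U}\big)+O(1)\le\sH(X)+\sH(U)-\sH(X+\lambda U)+O(1).
\]
Together with \eqref{eq:a}, this gives a bound with no conditioning on the message:
\begin{equation}\label{eq:c2}
\rho(\lambda U,X)\le a-R+O(1)\le2\delta+O(1).
\end{equation}

On the other hand, \eqref{eq:rel} reads $R+a\le\sH(X)+\rho(U,X)+O(1)$. By \eqref{eq:sec}, up to $O(1)$ at each step,
\[
\sH(X)\le\sH(X+\lambda U)\le\sH_W(X+\lambda U)\le a+\rho_W(X/\lambda,U).
\]
Therefore
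\[
R\le\rho(U,X)+\rho_W(X/\lambda,U)+O(1).
\]
We apply Lemma~\ref{le:one} to $(A,Z)=(\lambda U,X)$ without side information, using \eqref{eq:c2}. We apply it again to $(A,Z)=(X,U)$ with the message as side information, using \eqref{eq:c1}. The result is
\[
\frac L2-\delta\le\frac L4+2^{k+1}\big(2\delta+O(1)\big).
\]
Hence $\delta\ge2^{-k-5}L-O(1)\ge(2q)^{-118}L-O(1)$. This proves both lower bounds in Theorem~\ref{th:one}.

\subsection{Achievable Scheme}

A sum of two uniform digits reveals information only through its carry. We hide the carry by a small random digit, and we place that digit under a jamming digit at the legitimate receiver.

Choose integers $k\ge1$ and $1\le s\le Q$, and put $\beta=\lambda Q$. Let $V_1,\dots,V_k$ and $U_0,\dots,U_{k-1}$ be uniform on $\{0,\dots,Q-1\}$. Let $A_1,\dots,A_{k-1}$ be uniform on $\{0,\dots,s-1\}$, and let $A_k=0$. All these digits are independent, and only the $V_i$ carry the message. One layer consists of
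\[
x_1=\sum_{i=1}^k(V_i+QA_i)\beta^i,\qquad x_2=Q\sum_{i=0}^{k-1}U_i\beta^i .
\]
The eavesdropper sees a multiple of
\[
x_1+\lambda x_2=\sum_{i=1}^k(V_i+QA_i+U_{i-1})\beta^i .
\]
For $i<k$, the $i$th coefficient takes fewer than $Q(s+1)$ values, and given $V_i$ it is uniform on $Qs$ values. It therefore leaks at most $\log(1+1/s)$ bits. The last coefficient leaks at most one bit.

The receiver sees $x_1+x_2=\sum_{i=0}^ky_i\beta^i$, where
\[
y_0=QU_0,\qquad y_i=V_i+Q(A_i+U_i)\quad(0<i<k),\qquad y_k=V_k .
\]
The string $(y_i)$ determines every $V_i$. It lies in the set
\[
\mathcal Y=\{0,Q,\dots,Q(Q-1)\}\times\{0,\dots,Q(Q+s)-1\}^{k-1}\times\{0,\dots,Q-1\},
\]
and $|\mathcal Y|\le Q^{2k}(1+s/Q)^k$.

We will use the following observation. Let $\lambda_0\ne0$ be a reduced fraction of height $q\ge2Q^3$. In lowest terms, the numerator or the denominator of $\lambda_0Q$ has modulus at least $q/Q\ge2Q^2$. By the rational root theorem,
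\begin{equation}\label{eq:root}
e(\lambda_0Q)\ne0\quad\text{for every nonzero }e\in\Z[x]\text{ with coefficients of modulus below }2Q^2 .
\end{equation}

We superpose $B$ independent layers as before, with $\alpha=\min_j|h_j|\,2^L/(Bw)$, where $w$ is an upper bound on $|x_1|$ and $|x_2|$. Suppose that different strings in $\mathcal Y$ have different values $\sum_iy_i\beta^i$, and let $\mathcal T$ be the $B$th power of the set of values. The rate $I(V;Y_1)-I(V;Y_2)$ is achievable \cite{ck}, where $V$ collects all message digits. Lemma~\ref{le:proj} therefore gives
\begin{equation}\label{eq:chain}
C_s(P)\ge B\big[k\log Q-k\log(1+1/s)-1\big]-\log(1+\Gamma)-O(1).
\end{equation}

\paragraph{Rational $\lambda$.}
Let $\lambda$ have height $q$. If $q<128$, the claimed bound on $D_s$ is trivial. Otherwise take $s=\fl{(q/2)^{1/6}}\ge2$ and $Q=s^2$. By \eqref{eq:root}, different strings have different values. Fix $k$ and let $B=\fl{L/\log|\mathcal Y|}$. The set of values is fixed as $P\to\infty$, so $\Gamma=O(B)$, with a constant depending on $k$. We let $P\to\infty$ and then $k\to\infty$ in \eqref{eq:chain}. With $\varepsilon=\log(1+1/s)$, this gives
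\[
D_s\ge\frac{2\log s-\varepsilon}{4\log s+\varepsilon}\ge\frac12-\frac{3\varepsilon}{8\log s}\ge\frac12-2q^{-1/6}.
\]
Since $q(P^{1/4})=q$ for large $P$, the upper bound on $\Delta(P)$ follows as well.

\paragraph{Irrational $\lambda$.}
Let $q=q(P^{1/4})$, which tends to infinity with $P$, and take $B=24$. If $L\le B\log q$, Theorem~\ref{th:main} already gives $\Delta(P)\le O(1)$. Otherwise put
\[
Q_0=(q/2)^{1/3},\qquad k=\Big\lceil\frac{L}{2B\log Q_0}\Big\rceil,\qquad Q=\fl{2^{L/(2Bk)}},\qquad s=\fl{\sqrt Q}.
\]
Then $\sqrt{Q_0}-1\le Q\le Q_0$. Since $P$ is large, we have
\[
2Q^3\le q\le Q^7,\qquad2\le|\beta|\le Q^2/2,\qquad Q^{48k}\le2^L,
\]
and we may take $w=O(Q|\beta|^k)$.

We first separate the values. A relation of minimal height is primitive, so there is a reduced fraction $\lambda_0\ne0$ of height $q$ with $|\lambda-\lambda_0|\le2^{-L/4}\le Q^{-12k}$. Let $e$ be the polynomial whose coefficients are the difference of two different strings. By \eqref{eq:root}, $|e(\lambda_0Q)|\ge q^{-k}\ge Q^{-7k}$. By the mean value theorem,
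\[
|e(\beta)-e(\lambda_0Q)|\le Q^{1-12k}\cdot2k^2Q^{2k}\le2Q^{-8k}.
\]
Hence the values of different strings differ by at least $Q^{-8k}$.

Next we show that the values are spread out. For $1\le j\le k$ and any real $z$, we claim that
\begin{equation}\label{eq:spread}
\frac1{|\mathcal Y|}\,\#\Big\{y\in\mathcal Y:\Big|\sum_iy_i\beta^i-z\Big|\le|\beta|^j\Big\}\le Q^{-(k-j+1)/2}.
\end{equation}
Fix everything except the residues of $y_j,\dots,y_k$ modulo $Q$, and choose these residues from the top down. When the $i$th residue is chosen, the lower ones can change the value by at most $2Q|\beta|^{i-1}=2|\beta|^i/|\lambda|$. So there are at most $3+4/|\lambda|\le\sqrt Q$ admissible choices out of $Q$. This proves \eqref{eq:spread}.

Now fix $y\in\mathcal T$. We bound the sum of $w/\|y-y'\|_\infty$ over $y'\ne y$, divided by $|\mathcal T|$, in three ranges.
\begin{itemize}
\item For $\|y-y'\|_\infty>|\beta|^k$, apply \eqref{eq:two} to $(y-y')/\beta^k$, and apply \eqref{eq:prog} to the top digits of two layers. The contribution is at most $36w/(Q|\beta|^k)=O(1)$.
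\item For $|\beta|^{j-1}<\|y-y'\|_\infty\le|\beta|^j$ with $2\le j\le k$, put $r=k-j+1$. By \eqref{eq:spread} in all $24$ layers, the contribution is $O(Q^{3r}Q^{-12r})$. The sum over $r$ is $O(1)$.
\item For $\|y-y'\|_\infty\le|\beta|$, use \eqref{eq:spread} with $j=1$ and the separation of the values. The contribution is $O(Q^{3k}Q^{8k}Q^{-12k})=O(1)$.
\end{itemize}
Thus $\Gamma=O(2^{-L}|\mathcal Y|^B)=O((1+s/Q)^{Bk})$. Also $Bk\log Q\ge L/2-Bk\log(1+1/Q)$. Substituting in \eqref{eq:chain},
\[
\Delta(P)\le O\Big(\frac{Bk}{\sqrt Q}\Big)+O(1)\le O\Big(\frac{L}{q^{1/12}\log Q}\Big)+O(1).
\]
Since $Q\to\infty$ with $P$, this completes the proof of Theorem~\ref{th:one}.

\section{The Exceptional Channel Gains}

We now read off the two main consequences, starting with the secure d.o.f.

\begin{corollary}\label{co:dof}
For every $d\ge2$, $D_s=\frac{d-1}{d}$ if and only if the entries of $\xi$ are linearly independent over $\mathbb Q$. If $d\ge3$ and the least height of an integer relation among them is $q$, then
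\[
\frac{1}{8d^3\log(2q)}\le\frac{d-1}{d}-D_s\le\frac{2\log(24d)}{\log(2q)}.
\]
\end{corollary}

\begin{proof}
Divide the bounds of Theorems~\ref{th:main} and~\ref{th:one} by $L$. As $P\to\infty$, $q(P)$ tends to infinity in the independent case and is eventually equal to $q$ otherwise.
\end{proof}

With $M$ helpers, the condition says that $g_1/h_1,\dots,g_{M+1}/h_{M+1}$ are rationally independent. For the two-user multiple access channel, $\xi=(1,\lambda,1/\lambda)$, and the condition says that $\lambda$ is not algebraic of degree one or two. Thus $\lambda=\sqrt2$ gives the full $\frac12$ with a helper, but strictly less than $\frac23$ when both transmitters have messages.

Call $\xi$ \emph{Diophantine} if there are $\kappa,\tau>0$ such that $|m\cdot\xi|\ge\kappa\|m\|^{-\tau}$ for all nonzero $m\in\Z^d$.

\begin{corollary}\label{co:gap}
If $\xi$ is Diophantine, which is the case for almost all channel gains, then
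\begin{equation}\label{eq:cg}
C_s(P)=\frac{d-1}{d}\cdot\frac12\log P+O(1)\qquad\text{for all }P\ge1 .
\end{equation}
For $d\ge3$, \eqref{eq:cg} holds only if $\xi$ is Diophantine. For $d=2$, it holds if $|m\cdot\xi|\ge\kappa\,2^{-\|m\|^{1/12}}$ for some $\kappa>0$ and all $m\ne0$, and it fails if $|m\cdot\xi|\le2^{-\|m\|^{119}}$ for infinitely many $m$.
\end{corollary}

\begin{proof}
If $\xi$ is Diophantine, then $q(P)\ge(\kappa\sqrt P)^{1/\tau}$, so $\phi$ is bounded. The upper bound of Theorem~\ref{th:main} and the last assertion of Lemma~\ref{le:pen} give \eqref{eq:cg}.

Conversely, if $d\ge3$ and \eqref{eq:cg} holds, then $\phi\le\tau$ for some $\tau$. In particular $\xi$ has no exact relation. For $0<|m\cdot\xi|\le1$, the choice $P=|m\cdot\xi|^{-2}$ gives $|m\cdot\xi|\ge(2\|m\|)^{-\tau}$. So $\xi$ is Diophantine.

For $d=2$, the first condition gives $L\le4q(P^{1/4})^{1/12}+O(1)$, and Theorem~\ref{th:one} applies. Under the second condition, either $\lambda$ is rational, or the choices $P=|m\cdot\xi|^{-2}$ give $\Delta(P)\ge2^{-118}\|m\|-O(1)$. In both cases $\Delta$ is unbounded.

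For the statement about almost all gains, we use a theorem of Kleinbock and Margulis \cite{km}. Let $f=(1,f_2,\dots,f_d)$ have real-analytic, linearly independent entries on a connected open set, and let $\tau>d-1$. Then for almost every $x$, the inequality $|m\cdot f(x)|\le\|m\|^{-\tau}$ has only finitely many solutions $m\in\Z^d\setminus\{0\}$. The entries of $\xi$ are distinct Laurent monomials in $\mu_1,\dots,\mu_K$, so the theorem applies on each orthant.
\end{proof}

The constant in \eqref{eq:cg} depends on the gains, and Corollary~\ref{co:dof} shows that it must, since the exceptional gains are dense. With one helper, \eqref{eq:cg} holds even for some Liouville numbers $\lambda$, such as those whose continued fraction denominators satisfy $v_{i+1}\asymp v_i^{\,i}$.

\section{Conclusion}

We determined exactly which channel gains attain the generic secure d.o.f.\ of the wiretap channel with helpers and of the multiple access wiretap channel. For almost all gains, we reduced the uncertainty in the secrecy capacity from $o(\log P)$ to a constant. At the exceptional gains, we found the loss in secure d.o.f.\ up to a factor depending only on $d$ when $d\ge3$, and up to the value of the exponent for a single helper. We did not find the exact secure d.o.f.\ at the exceptional gains, the sharp exponent for a single helper, or the exact condition for a constant gap in that case. The broadcast and interference channels of \cite{xu} were not considered here.

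\end{document}
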